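\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\begin{document}
\centerline{\LARGE{\bf A Short Proof Of The Characterization Of}}
\medskip
\centerline{\LARGE{\bf Planar Point Visibility Graphs}}
\vskip 0.3in
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 0.3in

\begin{abstract}
In this paper, we give a short proof of the theorem of Ghosh and Roy that lists all planar point visibility
graphs. The proof does not enumerate point configurations. It shows that the list consists of six infinite
families and only three further graphs. We also derive the linear time algorithms for recognition and
reconstruction.
\end{abstract}

\section{Introduction}

Let $P$ be a finite nonempty set of points in the plane. Two points of $P$ \emph{see} each other if the open
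segment between them misses $P$. Otherwise they form an \emph{invisible pair}, and every point of $P$ on that
open segment is a \emph{blocker} of the pair. Joining the points that see each other gives the \emph{point
visibility graph} (PVG) $G$ of $P$, and $P$ is called a \emph{visibility embedding} of $G$. We identify the
vertices of $G$ with the points of $P$.

\medskip\noindent
The \emph{recognition} problem asks whether a given graph is a PVG, and the \emph{reconstruction} problem asks
for a visibility embedding. Roy \cite{roy} proved that recognition is NP-hard, and Cardinal and Hoffmann
\cite{ch} proved that it is complete for the existential theory of the reals. Much more is known for planar
graphs. Dujmovi\'c, Eppstein, Suderman and Wood \cite{desw} showed that the visibility embeddings without
crossings fall into four infinite families and an embedding of the octahedron. However, a PVG can be planar
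although all its visibility embeddings have crossings. Ghosh and Roy \cite[Theorem 4]{gr} settled the general
case with a list of six infinite families and five particular graphs, from which they obtained linear time
recognition and reconstruction.

\medskip\noindent
The proof in \cite{gr} is the only earlier one known to us. It first counts edges to reduce the problem to at
most eight points. An appendix then builds the small embeddings point by point. It examines $28$ placements of
a sixth or seventh point, sorts them by planarity and isomorphism, and calls for a further check of the
extensions of three six-point embeddings.

\medskip\noindent
We keep the edge count and replace the enumeration by two observations. On seven points, outside the six
families, $G$ must be a triangulation in which \emph{some point sees all the others}. The other six vertices
then form a triangulated hexagon, and a hexagon has only three triangulations up to symmetry. On six points,
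the \emph{complement} of $G$ has at most four edges, and is almost determined by the absence of $K_{3,3}$ in
$G$. In both cases we find the graph without listing its embeddings.

\medskip\noindent
In Sect.~2, we prove two lemmas that do not assume planarity. In Sect.~3, we prove the characterization and its
algorithmic consequences. We also explain there why two of the five particular graphs of \cite{gr} can be
omitted. We close with some remarks in Sect.~4.

\section{Properties of point visibility graphs}

Throughout, $G$ has $n$ vertices and $e$ edges. For a visibility embedding $P$ of $G$, let $l$ be a line
containing as many points of $P$ as possible. We write $k$ for the number of points on $l$, and $m=n-k$ for the
number of points off $l$. A vertex is \emph{universal} if it is adjacent to all other vertices. The first bound
below is a standard count of pairs. The second bound and its proof are from \cite[Lemma 2]{gr}.

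\begin{lemma}\label{count}
In every visibility embedding, $e\ge n(n-1)/k$ and $e\ge k-1+km$.
\end{lemma}
\begin{proof}
A line containing $j\ge2$ points carries $j-1\ge\frac2k\binom j2$ edges. Summing over all such lines gives the
first bound. For a point $q$ off $l$ and a point $p$ on $l$, take the first edge on the segment from $q$ to
$p$. This edge determines $q$ as its endpoint farther from $l$, and $p$ as the point where its line meets $l$.
So we get $km$ distinct edges, besides the $k-1$ edges along $l$.
\end{proof}

\noindent
Suppose that no four points of $P$ are collinear. A set of three collinear points is called a \emph{triple},
and a pair of points contained in no triple is called \emph{ordinary}. Two triples share at most one point. The
invisible pairs correspond one-to-one to the triples, as their pairs of ends. The configuration that appears
in the next proof is classical: it is a quadrangle with its three diagonal points, the seven-point example of
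Kelly and Moser \cite{km}.

\begin{lemma}\label{seven}
If $n=7$, $k=3$ and $e\le15$, then $e=15$ and $G$ has a universal vertex.
\end{lemma}
\begin{proof}
There are $t=21-e\ge6$ triples, and hence $21-3t\le3$ ordinary pairs. Every point lies in an even number of
ordinary pairs, since each triple through it uses two of the other six points.

Some pair is ordinary. This is an instance of the Sylvester--Gallai theorem, but it can be seen directly.
Otherwise, take three corners of the convex hull of $P$. Each side of their triangle has a point of $P$ in its
interior. These three points form a second triangle, whose side lines miss the three corners. So all three side
lines pass through the seventh point, which is impossible.

By parity, the ordinary pairs are therefore $xy$, $yz$, $zx$ for some points $x,y,z$. Thus $t=6$ and $e=15$.
Let $Q$ consist of the other four points. The line from $x$ to a point of $Q$ contains a third point, which is
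neither $y$ nor $z$. So $Q$ splits into two pairs whose lines meet at $x$. The same holds for $y$ and $z$, and
this accounts for all three ways of splitting $Q$ into two pairs. In particular, no three points of $Q$ are
collinear.

If $Q$ is in convex position, its diagonals cross at one of $x,y,z$. This point is the middle point of two
triples and lies in two ordinary pairs, so it is universal. Otherwise, a point $u\in Q$ lies inside the
triangle formed by the rest of $Q$. The lines from the corners through $u$ meet the opposite sides at $x,y,z$.
So $u$ is the middle point of three triples, and it is universal.
\end{proof}

\section{Planar point visibility graphs}

We use the following consequences of Euler's formula. A planar graph has no subgraph $K_{3,3}$. If $n\ge3$, it
has at most $3n-6$ edges, and in case of equality all its faces are triangles.

\medskip\noindent
For $r\ge1$, let $D_r$ consist of a path $(v_1,\dots,v_r)$ and two additional universal vertices $a$ and $b$.
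The six families of \cite{gr} are as follows.
\begin{enumerate}\itemsep0pt
\item The path $(v_1,\dots,v_r)$.
\item The path together with the universal vertex $a$.
\item $D_r$.
\item $D_r$ without the edge $ab$.
\item $D_r$ without an edge $bv_j$, where $j=1$ or $j=r$.
\item $D_r$ without an edge $bv_j$, where $1<j<r$.
\end{enumerate}
Thus Families 3--6 consist of the graphs obtained from $D_r$ by deleting at most one edge incident to $a$ or
$b$.

\begin{lemma}\label{families}
Every graph in the six families is a planar PVG. Every visibility embedding with $m\le2$ gives a graph in these
families.
\end{lemma}
\begin{proof}
Put $v_i=(i,0)$. With $a=(0,1)$ and $b=(0,-1)$, we get visibility embeddings of Families 1--3 without
crossings. Families 4--6 are planar as subgraphs of $D_r$. Family 4 is realized by $a=(1,1)$, $b=(1,-1)$, and
Families 5 and 6 by $a=(j,1)$, $b=(j,2)$.

In any embedding, the points on $l$ induce a path. If $m\le1$, we get Family 1 or 2. If exactly two points
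$a,b$ are off $l$, then the only line other than $l$ that can contain three points is $ab$, and it cannot
contain four. So at most one invisible pair involves $a$ or $b$.
\end{proof}

\noindent
We now define three \emph{particular graphs}. The octahedron $G_1$ is the complement of the matching
$w_1w_4$, $w_2w_5$, $w_3w_6$. Each of $G_2$ and $G_3$ consists of a hexagon $(w_1,\dots,w_6)$, a universal
vertex $u$, and three diagonals of the hexagon. The diagonals form the triangle $w_2w_4w_6$ in $G_2$, and the
zigzag $(w_2,w_6,w_3,w_5)$ in $G_3$.

\begin{lemma}\label{particular}
The graphs $G_1$, $G_2$ and $G_3$ are pairwise non-isomorphic planar PVGs outside the six families.
\end{lemma}
\begin{proof}
The octahedron is planar. For $G_2$ and $G_3$, draw the diagonals inside the hexagon and $u$ outside it. The
table gives visibility embeddings. Its last column lists the points, in order, on every line containing more
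than two of them.
\begin{center}\small
\begin{tabular}{c|ccccccc|l}
 & $w_1$ & $w_2$ & $w_3$ & $w_4$ & $w_5$ & $w_6$ & $u$ & Collinear points\\ \hline
$G_1$ & $(0,0)$ & $(1,0)$ & $(0,1)$ & $(2,0)$ & $(-1,2)$ & $(0,-1)$ & & $w_1w_2w_4$, $w_2w_3w_5$, $w_3w_1w_6$\\ \hline
$G_2$ & $(0,0)$ & $(3,0)$ & $(6,0)$ & $(3,3)$ & $(0,6)$ & $(0,3)$ & $(2,2)$ & $w_1w_2w_3$, $w_3w_4w_5$, $w_5w_6w_1$,\\
 & & & & & & & & $w_1uw_4$, $w_2uw_5$, $w_3uw_6$\\ \hline
$G_3$ & $(-6,0)$ & $(0,0)$ & $(1,0)$ & $(2,0)$ & $(0,3)$ & $(-2,2)$ & $(0,1)$ & $w_1w_2w_3w_4$, $w_5w_6w_1$,\\
 & & & & & & & & $w_2uw_5$, $w_4uw_6$
\end{tabular}
\end{center}
Each $G_i$ has $3n-6$ edges and at most one universal vertex. For $n\ge6$, the only graph in the families with
$3n-6$ edges is $D_{n-2}$, which has two universal vertices. Finally, $G_1$, $G_2$ and $G_3$ have zero, three
and two vertices of degree three, respectively.
\end{proof}

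\begin{lemma}\label{reduce}
If $G$ is planar and $m\ge3$, then either (i) $n=6$ and $k=3$, or (ii) $n=7$, $e=15$ and $G$ has a universal
vertex.
\end{lemma}
\begin{proof}
If $k=2$, then $G$ is a complete graph with $n\ge5$, which is not planar. If $k=3$, Lemma~\ref{count} gives
$n(n-1)/3\le3n-6$, that is, $(n-5)^2\le7$. So $n$ is $6$ or $7$, and for $n=7$ Lemma~\ref{seven} gives (ii).

If $k\ge4$, Lemma~\ref{count} gives $k-1+km\le e\le3(k+m)-6$, and hence $(k-3)(m-2)\le1$. So $k=4$, $m=3$ and
$e=15$. Name the points off $l$ as $a,b,c$, with $a$ and $b$ on the same side of $l$. At least three points on
$l$ are off the line $ab$. If $c$ were on the line $ab$ or on the other side of $l$, these three points would
see each of $a,b,c$, giving a $K_{3,3}$. So $a,b,c$ form a triangle on one side of $l$, and they see each
other. A corner of this triangle nearest to $l$ also sees all points on $l$, so it is universal.
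\end{proof}

\begin{lemma}\label{six}
If $G$ is planar, $n=6$ and $k=3$, then $G$ is $G_1$ or belongs to the six families.
\end{lemma}
\begin{proof}
Each point lies in at most two triples, so there are at most four triples. Hence the complement $H$ of $G$ has
maximum degree at most two and at most four edges. No union of components of $H$ has exactly three vertices,
since $G$ has no $K_{3,3}$. If all components have at most two vertices, this rules out an isolated vertex. Then
$H$ is a perfect matching, and $G$ is $G_1$.

Otherwise, some component of $H$ is a path or a cycle with at least four vertices. Label four consecutive
vertices on it as $v_3,v_1,v_4,v_2$, and the other two vertices of $H$ as $a,b$. The pairs $v_3v_1$, $v_1v_4$
and $v_4v_2$ are exactly the non-edges of $D_4$, and $H$ has at most one more edge. So $G$ belongs to Families
3--6, unless there is a fourth edge and it avoids $a$ and $b$. By the degree bound, this edge can only be
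$v_2v_3$.

In that case, $(v_3,v_1,v_4,v_2)$ is a cycle of four invisible pairs. Their blockers are among $a$ and $b$,
because no $v_i$ sees two other $v_j$. Consecutive pairs have different blockers, because two triples share at
most one point. So the segments $v_3v_1$ and $v_4v_2$ cross at one of $a,b$, and the segments $v_1v_4$ and
$v_2v_3$ cross at the other. But the first crossing makes $v_1v_4$ and $v_2v_3$ opposite sides of a convex
quadrilateral, a contradiction.
\end{proof}

\begin{theorem}\label{main}
A graph is a planar PVG if and only if it belongs to one of the six families or is isomorphic to $G_1$, $G_2$
or $G_3$.
\end{theorem}
\begin{proof}
All these graphs are planar PVGs by Lemmas \ref{families} and \ref{particular}. Conversely, let $G$ be a planar
PVG. By Lemmas \ref{families}, \ref{reduce} and \ref{six}, we may assume that $n=7$, $e=15$ and $G$ has a
universal vertex $u$. In a plane drawing of $G$ all faces are triangles, so the six faces at $u$ fill one side
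of a hexagon through the other vertices. The remaining three edges are non-crossing diagonals on the other
side.

If no diagonal joins opposite corners, the three diagonals form a triangle, and $G$ is $G_2$. Otherwise, one
diagonal cuts the hexagon into two quadrilaterals, and each of them has a diagonal starting at an end of the
first. If these ends are different, $G$ is $G_3$. If they are the same, $G$ is $D_5$.
\end{proof}

\noindent
Theorem \ref{main} describes the same class of graphs as \cite[Theorem 4]{gr}, whose five particular graphs are
$G_1$, $G_2$, $G_3$ and two more graphs on six vertices. In the notation of the appendix of \cite{gr}, the
first of these two has the triples $p_1p_2p_3$, $p_1p_4p_5$ and $p_5p_6p_2$, and the second has the further
triple $p_4p_6p_3$. Put $(v_1,v_2,v_3,v_4,a,b)=(p_1,p_2,p_3,p_5,p_6,p_4)$. Then the first graph is $D_4$, and
the second is $D_4$ without $bv_3$. So, although these embeddings have $m=3$, their graphs already occur in
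Families 3 and 6.

\begin{theorem}\label{recog}
Given the adjacency lists of a graph $G$, it can be decided in $O(n)$ time whether $G$ is a planar PVG.
\end{theorem}
\begin{proof}
Reject $G$ as soon as more than $3n$ edges have been read. If $n\le7$, compare $G$ with the finitely many
graphs of that size in Theorem \ref{main}. If $n\ge8$, let $A$ be the set of vertices of degree at least five.
In a member of the six families, every $v_i$ has degree at most four, while $a$ and $b$, if present, have degree
at least $n-2\ge6$. So $G$ belongs to the families if and only if $G-A$ is a path and one of the following
holds: (i) $|A|\le1$ and no non-edge meets $A$, or (ii) $|A|=2$ and at most one non-edge meets $A$. These
conditions can be checked in $O(n)$ time.
\end{proof}

\begin{corollary}
A visibility embedding of a planar PVG, with integer coordinates of $O(\log n)$ bits, can be computed in $O(n)$
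time.
\end{corollary}
\begin{proof}
The test in Theorem \ref{recog} identifies the graph and labels its vertices. Use the coordinates in Lemma
\ref{families} or Lemma \ref{particular}.
\end{proof}

\section{Concluding remarks}

We have characterized planar point visibility graphs by two edge counts, a universal vertex on seven points,
and the complement on six points. The last step of Lemma \ref{reduce}, that a point nearest to a line sees all
points on it, is a familiar observation used by K\'ara, P\'or and Wood \cite{kpw} and in \cite{gr}. By Lemma
\ref{particular}, none of the three particular graphs can be dropped from Theorem \ref{main}. Since they have at
most seven vertices, the six families contain every planar PVG with $n\ge8$. In fact, Lemma \ref{reduce} shows
that every visibility embedding of such a graph has all but at most two of its points on a line.

\end{document}
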